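\documentclass[12pt,journal,draftcls,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\blacksquare$}\par\medskip}

\begin{document}
\title{Optimal Packet Scheduling with Harvested Energy:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a transmitter that receives energy and data at known times and must deliver all of the data as early as possible. Yang and Ulukus described the optimal policy and gave an algorithm that computes it. We give a short, self-contained proof of both results, with and without packet arrivals during the transmission. The proof has two steps. First, if the power never decreases, and changes only when the battery or the data queue is empty, then a one-line induction shows that no other policy is ahead at any change of power. Second, each round of the algorithm selects the largest constant power that can deliver all remaining bits, so its output has these properties. The proof uses no perturbation arguments, Lagrangian duality or auxiliary fixed-deadline problem, and it gives uniqueness among all measurable policies.
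\end{abstract}

\section{Introduction}
We consider a wireless node that runs on harvested energy. The node has a battery and a data queue, and both are replenished at times and in amounts known in advance. Sending faster costs more energy per bit, and neither energy nor data can be used before it arrives. The goal is to choose the transmit power over time so that the last bit leaves as early as possible.

Yang and Ulukus \cite{YU} solve this problem, first when all bits are present at the start (their Theorems 1 and 2), and then when packets arrive over time (their Theorems 3 and 4). In each case they derive three necessary conditions by perturbing an optimal policy, turn these into a minimum-slope formula, and prove sufficiency by contradiction. The formula involves the unknown completion time, so a further argument, which bounds this time from both sides, is needed to justify their algorithm.

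The related proofs that we know of follow two routes. The first is local improvement of a schedule, as in the deadline problems of \cite{lazy,ZM}. References \cite{TY,DG} use it for a limited battery with all data present, \cite{GP} treats data arrivals and service constraints, and \cite{RMA} allows continuous arrivals. The second route fixes a deadline and analyzes the Karush--Kuhn--Tucker conditions of a convex program. Reference \cite{Ozel} does this for fading channels, and \cite{OGE} includes data arrivals, with separate multipliers for the energy and data constraints. The completion time problem must then be related to the fixed-deadline problem.

In this paper, we compare the output of the algorithm directly with an arbitrary competitor. A single invariant handles both queues and gives optimality and uniqueness together. The necessary conditions then follow from uniqueness, and need no proofs of their own.

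Several ingredients have precedents. Summing tangent inequalities with monotone slopes is classical in majorization theory \cite{MOA}, and with the energy constraint alone our Lemma~\ref{lem:compare} is that argument. Its coefficients are the water levels of \cite{Ozel,BUK}. Reference \cite[Lemma III.7]{RMA} deduces from optimality that no policy is ahead of the optimal one where the power changes. We prove this property first and deduce optimality from it. Reference \cite{BUK} describes the optimal water level for a fixed horizon as the largest one that can be maintained, and \cite{YU} observes that the power chosen by its algorithm can be held until the last bit. What we add is the two-queue induction, and the use of maximality to verify the algorithm without bounding the completion time.

\section{General Scenario: Energy and Data Arrive over Time}\label{sec:general}
Energies $E_0,\ldots,E_K$ arrive at times $0=s_0<\cdots<s_K$, and packets of $B_0,\ldots,B_M$ bits arrive at times $0=t_0<\cdots<t_M$. All amounts are positive. This loses no generality, since nothing can be sent until both energy and data are present, and the origin can be moved to that instant. Let
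\begin{align}
H(t)=\sum_{j:s_j<t}E_j,\qquad D(t)=\sum_{j:t_j<t}B_j,\qquad Q=\sum_{j=0}^M B_j .
\end{align}
The positive arrival times of either kind, $u_1<\cdots<u_L$, are called {\it epochs}. We put $u_0=0$ and $u_{L+1}=\infty$. Both $H$ and $D$ are constant on each $(u_{i-1},u_i]$, and $D(t)=Q$ exactly when $t>t_M$.

Power $p$ yields rate $g(p)$. As in \cite{YU}, $g$ is continuous, strictly increasing, strictly concave, unbounded, and differentiable for $p>0$, with $g(0)=0$. Hence the energy per bit, $w(p)=p/g(p)$, is continuous and strictly increasing for $p>0$.

A {\it policy} is a measurable power function $p(t)\geq0$. Policies that agree almost everywhere are identified. A policy is {\it causal} if, for all $t$,
\begin{align}\label{eq:causal}
E(t)\triangleq\int_0^t p(s)\,ds\leq H(t),\qquad B(t)\triangleq\int_0^t g(p(s))\,ds\leq D(t).
\end{align}
Since $E$ and $B$ are nondecreasing, (\ref{eq:causal}) holds on $[0,T]$ once it holds at $T$ and at the epochs before $T$. The {\it completion time} is the first $T$ with $B(T)=Q$. We assume that the problem is {\it feasible}, i.e., that some causal policy has a finite completion time. A causal policy is {\it optimal} if it minimizes this time.

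A {\it staircase policy} uses power $p_n$ on $(\tau_{n-1},\tau_n]$, where $0=\tau_0<\cdots<\tau_N=T$, and is silent afterwards. We call it {\it tight} if it is causal, $0<p_1\leq\cdots\leq p_N$, and at each of $\tau_1,\ldots,\tau_N$ the battery is empty, $E(\tau_n)=H(\tau_n)$, or the data queue is empty, $B(\tau_n)=D(\tau_n)$.

We begin with two lemmas on tight policies. The idea of the first is that a competitor can save energy only by falling behind, and catching up later costs at least as much as it saved.

\begin{Lemma}\label{lem:compare}
No causal policy sends more bits by time $T$ than a tight policy ending at $T$. If the tight policy also satisfies
\begin{align}\label{eq:end}
B(T)=Q\quad\mbox{and}\quad E(T)=H(T),
\end{align}
then it is the unique optimal policy.
\end{Lemma}
\begin{Proof}
Let $\lambda_0=0$ and $\lambda_n=1/g'(p_n)$, so that $0<\lambda_1\leq\cdots\leq\lambda_N$. By strict concavity,
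\begin{align}\label{eq:tangent}
v-p_n\geq\lambda_n\big(g(v)-g(p_n)\big)\quad\mbox{for all } v\geq0,
\end{align}
with equality only at $v=p_n$. Take any causal policy $\hat p$, with curves $\hat E$ and $\hat B$, and set
\begin{align*}
x_n=\hat E(\tau_n)-E(\tau_n),\qquad y_n=\hat B(\tau_n)-B(\tau_n).
\end{align*}
We claim that $x_n-\lambda_ny_n\geq0$ and $y_n\leq0$ for every $n$. This is trivial for $n=0$. Given the claim for $n-1$, we have
\begin{align}\label{eq:key}
x_n-\lambda_ny_n\;\geq\;x_{n-1}-\lambda_ny_{n-1}\;\geq\;x_{n-1}-\lambda_{n-1}y_{n-1}\;\geq\;0.
\end{align}
The first inequality is (\ref{eq:tangent}) with $v=\hat p(t)$, integrated over $(\tau_{n-1},\tau_n]$, and the second uses $y_{n-1}\leq0$. If the data queue is empty at $\tau_n$, causality of $\hat p$ gives $y_n\leq0$. If the battery is empty, it gives $x_n\leq0$, and then (\ref{eq:key}) gives $y_n\leq0$. This proves the claim, and $y_N\leq0$ is the first assertion.

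Now assume (\ref{eq:end}), and suppose that $\hat p$ finishes by time $T$. Then $y_N=0$ and $x_N\leq0$, so equality holds throughout (\ref{eq:key}) for every $n$. Hence $\hat p=p_n$ almost everywhere on each $(\tau_{n-1},\tau_n]$. No bits remain after $T$, so the two policies coincide.
\end{Proof}

Let $U$ consist of $T$ and the epochs before $T$. A staircase policy obeys the {\it minimum-slope rule} of \cite{YU} if, for $n=1,\ldots,N$,
\begin{align}\label{eq:rule}
p_n=\min_{u\in U,\ u>\tau_{n-1}}\ \min\left\{\frac{H(u)-E(\tau_{n-1})}{u-\tau_{n-1}},\ g^{-1}\!\left(\frac{D(u)-B(\tau_{n-1})}{u-\tau_{n-1}}\right)\right\}
\end{align}
and $\tau_n$ is a minimizing $u$.

\begin{Lemma}\label{lem:rule}
A staircase policy obeys the minimum-slope rule if and only if it is tight and $\tau_1,\ldots,\tau_{N-1}$ are epochs.
\end{Lemma}
\begin{Proof}
The rule at step $n$ says exactly this: holding power $p_n$ from $\tau_{n-1}$ onward satisfies (\ref{eq:causal}) at all later points of $U$, with one constraint an equality at $\tau_n\in U$. A tight policy that switches at epochs has this property, because its later powers are at least $p_n$.

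Conversely, the property gives causality and an empty battery or data queue at each $\tau_n$. It also shows that $p_n$ can still be held from $\tau_n$ onward. Thus $p_n$ is at most every term in the minimum that defines $p_{n+1}$. Finally, $p_1>0$ because $E_0,B_0>0$.
\end{Proof}

The following theorem, which corresponds to Theorem 3 of \cite{YU}, describes the optimal policy.

\begin{Theorem}\label{thm:structure}
A policy is optimal if and only if it is a staircase policy that obeys the minimum-slope rule and satisfies (\ref{eq:end}). There is at most one optimal policy.
\end{Theorem}
Appendix~\ref{app:structure} contains the proof.

The condition $E(T)=H(T)$ is not displayed in \cite[Theorem 3]{YU}. It can be omitted if $T$ is understood to be the optimal completion time, since the rule implies causality. It is needed if $T$ is only the completion time of the candidate: when nothing arrives after time $0$, every sufficiently small constant power meets the other conditions.

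We now state the algorithm of \cite{YU}, which does not require knowledge of $T$. Each round has three steps.
\begin{enumerate}
\item Let $A_i=u_i\,g^{-1}(Q/u_i)$, the energy needed to send $Q$ bits by $u_i$ at a constant rate. Let $k$ be the smallest index $i\leq L$ with $u_i>t_M$ and $A_i\leq H(u_i)$. If there is none, let $k=L+1$.
\item Spread the energy $H(u_k)$ evenly over the $Q$ bits. This gives the trial power
\begin{align}\label{eq:trial}
\tilde p=\sup\{c>0:\ Q\,w(c)\leq H(u_k)\}.
\end{align}
If $\tilde p$ is finite, as it must be when $g(p)/p\to0$ as $p\to\infty$, then $Q\,w(\tilde p)=H(u_k)$.
\item Let $\bar p$ be the smallest of the numbers
\begin{align*}
\tilde p,\qquad H(u_i)/u_i,\qquad g^{-1}\big(D(u_i)/u_i\big)\qquad(1\leq i<k).
\end{align*}
Put $\theta=Q/g(\tilde p)$ if the smallest is $\tilde p$, and $\theta=u_i$ if it is a term with index $i$, breaking ties arbitrarily. Transmit at power $\bar p$ until time $\theta$.
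\end{enumerate}
If bits remain, the origin moves to $\theta$, the energy and data then available become $E_0$ and $B_0$, and a new round begins.

The case $s_K\leq t_M$, in which $k=L+1$, is described separately in \cite{YU}, with step 3 restricted to epochs before $Q/g(\tilde p)$. This makes no difference if $Q/g(\tilde p)>t_M$, and otherwise it can overlook a late packet. We use all $i<k$, as the other case in \cite{YU} does and as the proof there requires.

Call a power $c\in(0,\infty)$ {\it sustainable} if the policy that holds $c$ until all $Q$ bits are sent is causal. The next lemma shows that a round computes the largest such power.

\begin{Lemma}\label{lem:round}
We have $\bar p>0$, and $c$ is sustainable if and only if $c\leq\bar p$. If $\bar p$ is finite, then $g(\bar p)\theta\leq Q$, and
\begin{align}\label{eq:empty}
\bar p\,\theta=H(\theta)\qquad\mbox{or}\qquad g(\bar p)\,\theta=D(\theta)<Q.
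\end{align}
\end{Lemma}
\begin{Proof}
If $k\leq L$, the set in (\ref{eq:trial}) contains $g^{-1}(Q/u_k)$. If $k=L+1$, it contains all small $c$: every bit costs strictly more than $w(0^+)$, so feasibility gives $Q\,w(0^+)<H(\infty)$. Hence $\bar p>0$.

Let $c\leq\bar p$. By step 3, holding $c$ is causal up to $u_{k-1}$. For $t>u_{k-1}$, all data have arrived, and the total energy used is $Q\,w(c)\leq H(u_k)\leq H(t)$. So $c$ is sustainable.

From now on let $\bar p$ be finite. If step 3 selects $\tilde p$, then $g(\bar p)\theta=Q$, and $\theta\leq u_k$ by the first sentence of the proof. Thus $\bar p\,\theta=H(u_k)\geq H(\theta)$, and causality forces equality. If step 3 selects $\theta=u_i$, then $\bar p\,\theta\leq H(\theta)$ and $g(\bar p)\theta\leq D(\theta)\leq Q$, and either $\bar p\,\theta=H(\theta)$ or $g(\bar p)\theta=D(\theta)$. This gives (\ref{eq:empty}) unless $g(\bar p)\theta=Q$. In that event $u_i>t_M$, so the minimality of $k$ gives $H(\theta)\leq A_i=\bar p\,\theta$, and (\ref{eq:empty}) holds again.

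Finally, let $c>\bar p$. By time $\theta$, holding $c$ spends energy $\min\{c\,\theta,Q\,w(c)\}$. This exceeds $\bar p\,\theta$, because $Q\,w(\bar p)\geq\bar p\,\theta$. It also sends $\min\{g(c)\theta,Q\}$ bits, which exceeds $g(\bar p)\theta$ when $g(\bar p)\theta<Q$. Under either alternative in (\ref{eq:empty}), causality fails at $\theta$.
\end{Proof}

A power that is sustainable in one round remains sustainable in the next, so the powers never decrease. This leads to Theorem 4 of \cite{YU}.

\begin{Theorem}\label{thm:algorithm}
Whenever an optimal policy exists, the algorithm returns it, in at most $K+M+1$ rounds. An optimal policy exists if and only if every round has a finite power. In particular, one exists if $g(p)/p\to0$ as $p\to\infty$.
\end{Theorem}
Appendix~\ref{app:algorithm} contains the proof.

\section{Special Scenario: All Data Present at the Start}
In this section, we take $M=0$, so that $D(t)=Q=B_0$ for all $t>0$. The data terms drop out, and we recover Theorems 1 and 2 of \cite{YU}.

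\begin{Theorem}\label{thm:special}
For $M=0$, a policy is optimal if and only if it is a staircase policy with $B(T)=B_0$ such that, for every $n$,
\begin{align}\label{eq:rule0}
p_n=\min_{u\in U,\ u>\tau_{n-1}}\frac{H(u)-H(\tau_{n-1})}{u-\tau_{n-1}}
\end{align}
and $\tau_n$ is a minimizing $u$. Theorem~\ref{thm:algorithm} remains true with the terms $g^{-1}(D(u_i)/u_i)$ deleted from step 3.
\end{Theorem}
Appendix~\ref{app:special} contains the proof.

\section{Numerical Example}
Let $g(p)=\log_2(1+p)$. Energies $2,13,5$ arrive at times $0,2,6$, and packets of $6$ and $3$ bits arrive at times $0$ and $4$. The algorithm runs as follows.
\begin{center}
\begin{tabular}{c|c|c|c|l}
round & trial power & power used & interval & empty at the end\\ \hline
1 & $\approx3.74$ & $1$ & $(0,2]$ & battery\\
2 & $\approx4.63$ & $3$ & $(2,4]$ & data queue\\
3 & $7$ & $7$ & $(4,5]$ & both
\end{tabular}
\end{center}
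Thus $T=5$, and the last harvest goes unused. To see Lemma~\ref{lem:compare} at work, take a competitor that stays at power $1$ until time $4$. It has saved $4$ units of energy and is $2$ bits behind. By (\ref{eq:tangent}), recovering these bits by time $5$ costs at least $2\lambda_3=16\ln2\approx11.1$ extra units.

\section{Conclusions}
In this paper, we gave a direct proof of the structure theorems and the algorithms of Yang and Ulukus. The algorithm repeatedly transmits at the largest sustainable power until the battery or the data queue empties. Its output is therefore tight, and inequality (\ref{eq:key}) shows that every other policy finishes later.

\appendix
\subsection{The Proof of Theorem~\ref{thm:structure}}\label{app:structure}
A staircase policy that obeys the rule is tight by Lemma~\ref{lem:rule}. If it also satisfies (\ref{eq:end}), it is the unique optimal policy by Lemma~\ref{lem:compare}.

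Conversely, suppose that an optimal policy exists. Appendix~\ref{app:algorithm}, which uses only Lemmas~\ref{lem:compare} and~\ref{lem:round}, shows that it is unique, is tight, switches only at epochs, and satisfies (\ref{eq:end}). These properties persist if adjacent pieces of equal power are merged. By Lemma~\ref{lem:rule}, the policy obeys the rule.

\subsection{The Proof of Theorem~\ref{thm:algorithm}}\label{app:algorithm}
Suppose that a round leaves bits unsent. Its power is sustainable by Lemma~\ref{lem:round}, and so it is still sustainable in the remaining problem. That problem is therefore feasible and starts with positive energy and data. By Lemma~\ref{lem:round} again, the next power is at least as large. Each such round ends at a new epoch, so there are at most $L+1\leq K+M+1$ rounds. By (\ref{eq:empty}), the rounds completed at any stage form a tight policy.

If all powers are finite, the last round sends all remaining bits, so the first alternative in (\ref{eq:empty}) holds for it. The output then satisfies (\ref{eq:end}), and it is the unique optimal policy by Lemma~\ref{lem:compare}.

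If instead a round starting at time $\tau$ has $\bar p=\infty$, every power is sustainable from $\tau$ onward, so completion times arbitrarily close to $\tau$ are achievable. But bits remain at $\tau$, so by Lemma~\ref{lem:compare} (or trivially, if $\tau=0$) no causal policy finishes by $\tau$. Hence no optimal policy exists.

\subsection{The Proof of Theorem~\ref{thm:special}}\label{app:special}
An optimal policy is tight and satisfies (\ref{eq:end}), and its data queue is nonempty on $(0,T)$. Hence $E(\tau_n)=H(\tau_n)$ for all $n$. The energy term at $u=\tau_n$ then attains the minimum in (\ref{eq:rule}), which gives (\ref{eq:rule0}).

Conversely, (\ref{eq:rule0}) gives $E(\tau_n)=H(\tau_n)$ by induction. As in the proof of Lemma~\ref{lem:rule}, it then gives energy causality and $0<p_1\leq\cdots\leq p_N$. Data causality follows from $B(T)=B_0$. The policy is thus tight and satisfies (\ref{eq:end}), so it is optimal by Lemma~\ref{lem:compare}.

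Finally, for $1\leq i<k$, the minimality of $k$ gives $g^{-1}(D(u_i)/u_i)=A_i/u_i>H(u_i)/u_i$. The deleted terms therefore never attain the minimum in step 3.

\begin{thebibliography}{99}
\bibitem{YU} J.~Yang and S.~Ulukus, ``Optimal packet scheduling in an energy harvesting communication system,'' {\it IEEE Trans. Commun.}, vol.~60, no.~1, 2012. Theorem numbers refer to arXiv:1010.1295.
\bibitem{lazy} E.~Uysal-Biyikoglu, B.~Prabhakar, and A.~El~Gamal, ``Energy-efficient packet transmission over a wireless link,'' {\it IEEE/ACM Trans. Netw.}, vol.~10, no.~4, 2002.
\bibitem{ZM} M.~A. Zafer and E.~Modiano, ``A calculus approach to energy-efficient data transmission with quality-of-service constraints,'' {\it IEEE/ACM Trans. Netw.}, vol.~17, no.~3, 2009.
\bibitem{TY} K.~Tutuncuoglu and A.~Yener, ``Optimum transmission policies for battery limited energy harvesting nodes,'' arXiv:1010.6280.
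\bibitem{DG} B.~Devillers and D.~G\"und\"uz, ``A general framework for the optimization of energy harvesting communication systems with battery imperfections,'' arXiv:1109.5490.
\bibitem{GP} M.~Gregori and M.~Payar\'o, ``Energy-efficient transmission for wireless energy harvesting nodes,'' arXiv:1212.1115.
\bibitem{RMA} M.~Rezaee, M.~Mirmohseni, and M.~R. Aref, ``Energy harvesting systems with continuous energy and data arrivals: the optimal offline and a heuristic online algorithms,'' arXiv:1506.04079.
\bibitem{Ozel} O.~Ozel, K.~Tutuncuoglu, J.~Yang, S.~Ulukus, and A.~Yener, ``Transmission with energy harvesting nodes in fading wireless channels: Optimal policies,'' arXiv:1106.1595.
\bibitem{OGE} O.~Orhan, D.~G\"und\"uz, and E.~Erkip, ``Energy harvesting broadband communication systems with processing energy cost,'' arXiv:1312.0054.
\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold, {\it Inequalities: Theory of Majorization and Its Applications}, 2nd~ed. Springer, 2011.
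\bibitem{BUK} B.~T. Bacinoglu, E.~Uysal-Biyikoglu, and C.~E. Koksal, ``Finite horizon energy-efficient scheduling with energy harvesting transmitters over fading channels,'' arXiv:1702.06390.
\end{thebibliography}
\end{document}
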